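\documentclass[pre,amsmath,amssymb,notitlepage]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Unsteady Hierarchical Synchrony of Phase Oscillators in Modular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider many communities of Kuramoto oscillators with attractive coupling and symmetric unimodal frequency distributions. The existing description of this system, based on an approximate second Ott-Antonsen reduction, has four phases, each with a steady global order parameter. Working without that approximation, we prove that there is a further phase. In an open region of parameters near the onset of local synchrony, every steady state is unstable and the global order parameter of a generic solution never settles. This holds for infinitely many communities and for any sufficiently large finite number of them. The cause is a sum rule: the nonlinear response of critical communities to a weak static field is only two thirds of their linear response. For Lorentzian frequencies we also locate a boundary of the new phase and show that it is a supercritical Hopf bifurcation to stable breathing synchrony.
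\end{abstract}

\maketitle

\section{Introduction}

Collective rhythms arise in systems as different as cardiac tissue, circadian clocks and arrays of Josephson junctions. The standard setting for their study is the Kuramoto model \cite{Kuramoto,Strogatz},
\begin{equation}
\dot\theta_n=\omega_n+\frac1N\sum_{m=1}^N A_{nm}\sin(\theta_m-\theta_n),
\end{equation}
with phases $\theta_n$, natural frequencies $\omega_n$ and coupling strengths $A_{nm}$. For uniform coupling and symmetric unimodal frequencies, incoherence gives way to a stable steady state of partial synchrony \cite{Dietert}. Familiar ways of making the degree of synchrony oscillate include bimodal frequencies \cite{Martens} and phase lags \cite{Abrams}.

Many networks are organized into communities. References~\cite{Montbrio,Barreto} determined when incoherence loses stability in such networks, Ref.~\cite{Pikovsky} treated communities of identical oscillators, and Ref.~\cite{Garlaschelli} treated noisy oscillators on a hierarchical lattice. Ott and Antonsen \cite{OA} reduced each large community to one complex equation. Skardal and Restrepo \cite{SR,SR2} applied a second, approximate reduction to the population of communities. They obtained a one-dimensional equation for the degree of global synchrony $R$, and a phase diagram with four regions in which $R$ tends to a constant. Their reduction assumes that the degrees of local synchrony relax quickly.

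Here we analyze the community equations without this assumption, which fails near the onset of local synchrony. We find the exact steady states for locally subcritical and critical communities. We then prove that the phase diagram contains an open region with no stable steady state, and that stable periodic oscillations of $R$ occur in it. Part of this region lies where Ref.~\cite{SR} predicts $R=0$.

The closest precedent is the work of Matthews, Mirollo and Strogatz \cite{MMS} on globally coupled Stuart-Landau oscillators; see also Refs.~\cite{Ermentrout,Lee}. They studied locked states by self-consistency and discovered unsteady collective motion numerically. Our equations reduce to theirs if one term is dropped, and we claim no priority for the linear threshold or the weak-field limit of the static response, which the two models share. To our knowledge, the unsteady phase is new for modular Kuramoto networks, and generic failure to settle has not been proved in either setting.

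Section II introduces the model and states the results. Section III treats a single community in a global field. Sections IV, V and VI treat steady, unsteady and breathing synchrony, respectively. Section VII allows heterogeneous communities, and Sec.~VIII closes with a discussion.

\section{Model description}

There are $C$ communities of equal size, labeled by $\sigma$. The coupling is $K>0$ between communities and $Ck+K$ within them, with $k>0$. Thus our $k$ is the combination $k-K/C$ of Ref.~\cite{SR}. The frequencies in community $\sigma$ are Lorentzian with center $\Omega_\sigma$ and half-width $\delta$. The local and global order parameters are $z_\sigma=r_\sigma e^{i\psi_\sigma}$, the mean of $e^{i\theta}$ over community $\sigma$, and $Z=Re^{i\Psi}=\langle z\rangle$, where $\langle\cdot\rangle$ is the average over communities.

For infinitely large communities, the dynamics on the invariant Ott-Antonsen manifold is exactly \cite{OA,SR}
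\begin{equation}\label{model}
\dot z_\sigma=(i\Omega_\sigma-\mu)z_\sigma-\frac k2|z_\sigma|^2z_\sigma+H-H^*z_\sigma^2,
\qquad H=\frac K2Z,\qquad \mu=\delta-\frac k2 .
\end{equation}
All our results concern Eq.~(\ref{model}). An isolated community synchronizes when $k>2\delta$, that is, when $\mu<0$.

We let $\langle\cdot\rangle$ be the average over an arbitrary probability space of labels, which covers both finite $C$ and $C=\infty$. The phase space is $\mathcal U=\{z:\|z\|_\infty<1\}$. After the factor $e^{i\Omega_\sigma t}$ is removed, Picard iteration solves Eq.~(\ref{model}) in $L^\infty$, locally in both directions of time and with continuous dependence on the data.

For $C=\infty$ the centers $\Omega_\sigma$ have a density $G$, which we assume to be continuous, even and nonincreasing on $[0,\infty)$. The Lorentzian case is $G=\Delta/[\pi(\Delta^2+\Omega^2)]$. We set
\begin{equation}
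K_0=\frac{2}{\pi G(0)},
\end{equation}
which equals $2\Delta$ in the Lorentzian case. At $k=2\delta$ the state $z=0$ is linearly unstable for $K>K_0$.

A \emph{steady state} is a solution with $Z(t)=Z(0)e^{i\nu t}$ for all real $t$ and some real $\nu$. Individual communities are allowed to drift. The state is \emph{synchronized} if $Z\ne0$. We state the results now and prove them in the sections that follow.

\begin{theorem}\label{t1}
Let $C=\infty$ and $k\le2\delta$. Every synchronized steady state has $\nu=0$. Up to a phase shift, these states form the curve $(K,R)=(2h/m(h),m(h))$, $h>0$, with $m$ given by Eq.~(\ref{m}).

For $k=2\delta$ the curve leaves $R=0$ at $K=\frac32K_0$, and $K_*=\inf_h2h/m(h)$ satisfies
\begin{equation}
K_0<K_*\le\tfrac32K_0 .
\end{equation}
For Lorentzian $G$ we have $K_*<3\Delta$, with $K_*>\frac52\Delta$ if $\Delta\le\delta$ and $K_*/\Delta\to3$ as $\Delta/\delta\to0$.
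\end{theorem}

From now on $K_*$ denotes this number, computed at $k=2\delta$.

\begin{theorem}\label{t2}
Fix $\delta$, $G$ and $K_1\in(K_0,K_*)$. There are $\varepsilon,\rho,c,T>0$ with the following property. Suppose that $|k-2\delta|\le\varepsilon$ and $|K-K_1|\le\varepsilon$, and that the fraction of communities with $\Omega_\sigma\in I$ differs from $\int_IG$ by at most $\varepsilon$ for every interval $I$.

(a) Along every solution, if $t\ge T+1$ and $R(t)\ge\rho$, then
\begin{equation}\label{unsteady}
\sup_{0\le\tau\le T}|Z(t-\tau)-e^{-i\nu\tau}Z(t)|\ge c\quad\text{for every real }\nu .
\end{equation}

(b) Outside an exceptional set of initial conditions, $R(t)>\rho$ at arbitrarily large times. The exceptional set is a countable union of closed nowhere dense subsets of $\mathcal U$. For finite $C$ it has Lebesgue measure zero.

Consequently every steady state is unstable, and for generic initial conditions $Z$ tends neither to zero, nor to a constant, nor to a uniform rotation.
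\end{theorem}

If the $\Omega_\sigma$ are sampled independently from $G$, the hypothesis on intervals holds almost surely for all large $C$, by the Glivenko-Cantelli theorem. The constants do not depend on $C$, so the unsteadiness is not a finite-size fluctuation.

The last result describes the neighborhood of the corner $(K,k)=(2\Delta,2\delta)$ for Lorentzian $G$ and $k<2\delta$. The state $z=0$ has growth rate $K/2-\Delta-\mu$. We write this rate as $\kappa\mu$, so that
\begin{equation}\label{kappa}
K=2\Delta+(1+\kappa)(2\delta-k).
\end{equation}
Let $\kappa_H=0.5084\ldots$ be the smallest positive root of
\begin{equation}\label{cubic}
f(\kappa)=2\kappa^3-25\kappa^2+83\kappa-36,
\end{equation}
and let $\omega_H=2/\sqrt{5-\kappa_H}=0.9436\ldots$.

\begin{theorem}\label{t3}
Let $G$ be Lorentzian, label the communities by $\Omega\in\mathbb R$, and fix a compact interval $J\subset(0,\infty)$ with $\kappa_H$ in its interior. For small $\mu>0$ there is a number $\kappa_H(\mu)$, tending to $\kappa_H$ as $\mu\to0$, such that the following holds for $\kappa\in J$.

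There is exactly one synchronized steady state up to phase. It is exponentially stable for $\kappa<\kappa_H(\mu)$ and linearly unstable for $\kappa>\kappa_H(\mu)$. At $\kappa_H(\mu)$ it undergoes a supercritical Hopf bifurcation. For $\kappa$ slightly larger there is therefore a stable solution with constant $\Psi$ and nonconstant periodic $R$. Its period at onset is $(1+o(1))\,2\pi/(\omega_H\mu)$.
\end{theorem}

Stability in Theorem \ref{t3} is meant up to phase and time shifts, for perturbations that are small in $L^\infty$ and vanish as $|\Omega|\to\infty$.

For comparison, take $\Delta=\delta=1$ as in Ref.~\cite{SR}. That work predicts $R=0$ near the segment $k=2$, $2\le K<2\sqrt2$. Theorems \ref{t1} and \ref{t2} show that a neighborhood of the segment $k=2$, $2<K\le5/2$ is unsteady.

Below, $M$ denotes positive constants that may change from line to line.

\section{Local response}

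We first regard $H(t)$ as a prescribed field with $|H|\le K/2$. Each community is then a forced Kuramoto model \cite{Childs}. Equation~(\ref{model}) gives
\begin{equation}
\dot r\le-\delta r+\tfrac12(k+K)(1-r^2).
\end{equation}
Hence $\mathcal U$ is forward invariant, and there is $r_1<1$ such that $r\le r_1$ for all $t\ge1$. The number $r_1$ is independent of $\Omega$ and locally uniform in the other parameters.

For the rest of this section let $k\le2\delta$. Consider two solutions $z,z'$ with the same $\Omega$ and $H$ that stay in the disk of radius $r_1$, and define
\[
\mathcal D=\frac{|z-z'|^2}{(1-|z|^2)(1-|z'|^2)} .
\]
The terms $i\Omega z+H-H^*z^2$ generate isometries of the hyperbolic disk \cite{Chen} and do not change $\mathcal D$. The remaining terms decrease $|z|$ and $|z'|$. They also contract $z-z'$, because
\[
\re\big[(z-z')^*(|z|^2z-|z'|^2z')\big]\ge\tfrac12(|z|^2+|z'|^2)|z-z'|^2\ge\tfrac14|z-z'|^4 .
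\]
It follows that $\dot{\mathcal D}\le-\frac k4|z-z'|^2\mathcal D\le-\frac k4(1-r_1^2)^2\mathcal D^2$. After a time $T$ we therefore have
\begin{equation}\label{forget}
|z-z'|\le MT^{-1/2},
\end{equation}
uniformly in $\Omega$ and $H$.

Now let $H=h>0$ be constant, and put
\[
s=r^2,\qquad p(s)=\frac{\delta}{1-s}-\frac k2 .
\]
The function $p$ is increasing and $p(0)=\mu\ge0$. A fixed point satisfies $rp=h\cos\psi$ and $\Omega r=h(1+s)\sin\psi$, so
\begin{equation}\label{fixed}
h^2=s\,p(s)^2+\frac{\Omega^2s}{(1+s)^2}.
\end{equation}
The right side increases from $0$ to $\infty$ on $0\le s<1$. There is thus exactly one fixed point $z_h(\Omega)$, and by Eq.~(\ref{forget}) it attracts every solution. It satisfies
\begin{equation}\label{xh}
x_h(\Omega):=\re z_h=\frac{sp(s)}h,\qquad
\im z_h=\frac{\Omega s}{h(1+s)},\qquad
|z_h|\le\frac{2h}{|\mu+i\Omega|}.
\end{equation}
In particular, $x_h$ is even and decreases with $|\Omega|$. Let $s_0$ be the value of $s$ at $\Omega=0$. Then $h=\sqrt{s_0}\,p(s_0)$ and $x_h\le h/p(s_0)$.

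We next integrate $x_h$ over all frequencies. With $v=rp(r^2)$ we have $x_h=rv/h$ and $|\Omega|=(1+s)\sqrt{h^2-v^2}/r$. Therefore
\[
\int x_h\,d\Omega=2\int|\Omega|\,dx_h=\frac2h\int_0^h\sqrt{h^2-v^2}\;\frac{1+s}{r}\frac{d(rv)}{dv}\,dv .
\]
Using $p'=\delta/(1-s)^2$, we find
\begin{equation}\label{phi}
\frac{1+s}{r}\frac{d(rv)}{dv}=2(1+s)\frac{p+sp'}{p+2sp'}=2[1-\phi(s)],\qquad
\phi(s)=\frac{ks(1-s)^2}{2\delta(1+s)-k(1-s)^2}.
\end{equation}
This gives the sum rule
\begin{equation}\label{sum}
\int x_h\,d\Omega=\pi h\,(1-\bar\phi),\qquad
\bar\phi=\frac4\pi\int_0^1\sqrt{1-y^2}\,\phi\big(s(y)\big)\,dy ,
\end{equation}
where $s(y)$ solves $\sqrt s\,p(s)=yh$. Since $p$ is increasing, $y^2s_0\le s(y)\le s_0$.

For $k<2\delta$ we have $\phi(0)=0$, and a weak field gives the linear value $\pi h$. For $k=2\delta$, however,
\begin{equation}\label{phicrit}
\phi(s)=\frac{(1-s)^2}{3-s},
\end{equation}
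which decreases strictly from $1/3$ to $0$. An arbitrarily weak field then gives only $\frac23\pi h$.

\section{Steady global synchrony}

We now prove Theorem \ref{t1}. In a synchronized steady state, choose a rotating frame in which $H=h>0$. By Eq.~(\ref{forget}), each community sits at $z_h(\Omega-\nu)$. The imaginary part of the self-consistency condition is
\[
\int_0^\infty[G(\nu+\Omega)-G(\nu-\Omega)]\,\im z_h(\Omega)\,d\Omega=0 .
\]
For $\nu\neq0$ the bracket has one sign and is not identically zero, while $\im z_h>0$. Hence $\nu=0$. The real part gives $2h/K=R=m(h)$, where
\begin{equation}\label{m}
m(h)=\int Gx_h\,d\Omega=\frac1h\int_0^{s_0}\left[\frac{\delta}{(1-s)^2}-\frac k2\right]
\mathcal G\!\left((1+s)\sqrt{h^2/s-p(s)^2}\right)ds
\end{equation}
and $\mathcal G(W)=\int_{-W}^WG$. Conversely, each $h>0$ defines a steady state in this way.

For Lorentzian $G$ and $k<2\delta$, we have $x_h/h\to\mu/(\mu^2+\Omega^2)$ as $h\to0$. The curve therefore leaves $R=0$ at $K=2\Delta+2\delta-k$. This is the linear threshold $\kappa=0$, and it replaces the approximate onset curve of Ref.~\cite{SR} for $k<2\delta$.

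Now let $k=2\delta$. For small $h$ we have $s_0\asymp h^{2/3}$, and Eq.~(\ref{xh}) gives
\begin{equation}\label{tail}
x_h/h\le M\min\{h^{-2/3},\,h^2\Omega^{-4}\}.
\end{equation}
Thus $x_h/h$ concentrates at $\Omega=0$, and the sum rule gives $m(h)/h\to\frac23\pi G(0)$. The curve starts at $\frac32K_0$, so $K_*\le\frac32K_0$.

For every $h$, the sum rule and the bound $x_h\le h/p(s_0)$ give
\begin{equation}
\frac{m(h)}h\le\min\left\{\pi G(0)[1-\phi(s_0)],\ \frac{1-s_0}{\delta s_0}\right\}.
\end{equation}
Let $s_1=[1+\frac23\pi\delta G(0)]^{-1}$. We use the first bound for $s_0\le s_1$ and the second for $s_0\geq s_1$, and obtain
\begin{equation}\label{gap}
K_*\ge\frac{K_0}{1-\phi(s_1)}>K_0 .
\end{equation}

It remains to treat Lorentzian $G$. As $\Delta/\delta\to0$ we have $s_1\to0$, so Eq.~(\ref{gap}) gives $K_*/\Delta\to3$.

Since $\phi'(0)<0$ and $s(y)\ge y^2s_0$, we have $\frac13-\bar\phi\ge h^{2/3}/M$ for small $h$. On the other hand, $G(0)-G(\Omega)\le M\Omega^2$ and Eq.~(\ref{tail}) give
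\[
\frac1h\int[G(0)-G]\,x_h\,d\Omega=O(h^{4/3}).
\]
Hence $m(h)/h>2/(3\Delta)$ for small $h$, and $K_*<3\Delta$. The curve bends backward, and at least two synchronized steady states coexist for $K_*<K<3\Delta$.

Finally, let $\Delta\le\delta$. Among nonnegative functions with given upper bounds on their height and integral, a centered box has the largest integral against $G$. Thus
\[
\frac{\Delta m(h)}h\le\frac{2U}\pi\arctan\frac{\pi V}{2U}\le V
\quad\text{whenever}\quad U\ge\frac{1-s_0}{s_0},\quad V\ge1-\phi(s_0).
\]
For $s_0\le\frac14$ we take $V=\frac{35}{44}$ and use the last bound. On the intervals $[\frac14,\frac13]$, $[\frac13,\frac12]$ and $[\frac12,1)$ we take $(U,V)=(3,\frac56)$, $(2,\frac9{10})$ and $(1,1)$. The middle expression is then below $0.79$, $0.79$ and $0.64$, respectively. Hence $K_*\ge88\Delta/35>5\Delta/2$, which completes the proof.

\section{Unsteady global synchrony}

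For $k=2\delta$ and $K_0<K<K_*$, incoherence is unstable but there is no synchronized steady state to replace it. We now prove Theorem \ref{t2}, which extends this conflict to an open set of parameters on both sides of $k=2\delta$. We begin with part (b), which fixes $\rho$.

\subsection{Escape from weak synchrony}

Let $\chi(\lambda)=\langle(\lambda-i\Omega)^{-1}\rangle$ for $\re\lambda>0$, and let $\chi_G$ be the same average taken with the density $G$. The function $\chi_G$ is real for real $\lambda$ and tends to $\pi G(0)$ as $\lambda\downarrow0$. It tends to zero at infinity in every half-plane $\re\lambda\ge\gamma>0$.

Since $K_1>K_0$, the function $1-K_1\chi_G/2$ has a zero $\lambda_0>0$. Its zeros are isolated, so we can fix $\gamma\in(0,\lambda_0)$ such that it is bounded away from zero on the line $\re\lambda=\gamma$.

Integration by parts gives $|\chi-\chi_G|\le\pi\varepsilon/\re\lambda$. For small $\varepsilon$, the function $E=1-K_1\chi/2$ therefore satisfies $|E|\ge1/M$ on that line. By Rouch\'e's theorem it also has a zero $\lambda_1$ with $\re\lambda_1\ge(\gamma+\lambda_0)/2$.

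Let $\Phi_t$ be the flow, and for $\beta>0$ define the closed set
\[
\mathcal T=\{z\in\mathcal U:\ \|\Phi_tz\|_\infty\le\beta\ \text{ for all }t\ge0\}.
\]
We claim that, for small $\beta$ and $\varepsilon$, two distinct points of $\mathcal T$ cannot differ by a constant. The argument is of Lyapunov-Perron type.

Let $d$ be the difference of two solutions in $\mathcal T$, with $d_\sigma(0)=d_0$ for all $\sigma$. Equation~(\ref{model}) gives
\begin{equation}\label{diff}
\dot d=i\Omega d+\frac{K_1}2\langle d\rangle+n,\qquad \|n\|_2\le M(\varepsilon+\beta^2)\|d\|_2 ,
\end{equation}
where $\|d\|_2^2=\langle|d|^2\rangle$. Since $d$ is bounded, its Laplace transform $\hat d$ exists for $\re\lambda>0$. With $Y=d_0+K_1\langle\hat d\rangle/2$ we obtain
\begin{equation}\label{laplace}
\hat d=\frac{Y+\hat n}{\lambda-i\Omega},\qquad
E(\lambda)Y=d_0+\frac{K_1}2\Big\langle\frac{\hat n}{\lambda-i\Omega}\Big\rangle .
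\end{equation}
On the line $\re\lambda=\gamma$ it follows that
\[
\|\hat d\|_2\le M|d_0|\,\|(\lambda-i\Omega)^{-1}\|_2+M\|\hat n\|_2 .
\]
The integral of $\|(\lambda-i\Omega)^{-1}\|_2^2$ along this line is $\pi/\gamma$. Define $\|d\|_\gamma^2=\int_0^\infty e^{-2\gamma t}\|d\|_2^2\,dt$, which is finite. Plancherel's theorem gives $\|d\|_\gamma\le M|d_0|+M\|n\|_\gamma$. For small $\varepsilon+\beta^2$, Eq.~(\ref{diff}) lets us absorb the last term, so $\|d\|_\gamma\le M|d_0|$.

Now evaluate the second of Eqs.~(\ref{laplace}) at $\lambda_1$, where its left side vanishes. By the Cauchy-Schwarz inequality,
\[
|d_0|\le M\|\hat n(\lambda_1)\|_2\le M\|n\|_\gamma\le M(\varepsilon+\beta^2)|d_0| .
\]
This forces $d_0=0$ when $\varepsilon$ and $\beta$ are small, and proves the claim. We fix such a $\beta$.

The set $\mathcal T$ thus has empty interior, and for finite $C$ it has measure zero by Fubini's theorem. For each integer $j\ge0$ the map $\Phi_j$ is continuous. It is also open, because the equation can be solved backward from all points near a given endpoint. For finite $C$ it is a diffeomorphism onto its image. Hence $\Phi_j^{-1}(\mathcal T)$ is closed and nowhere dense, and it has measure zero for finite $C$. The exceptional set is the union of these sets.

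Suppose that $R(t)\le\rho$ for all large $t$. At such times
\begin{equation}\label{small}
\dot r\le|\mu|r-\tfrac k2r^3+\tfrac K2\rho .
\end{equation}
Choose $\rho$ and $\varepsilon$ so small that the right side is at most $-\delta\beta^3/4$ for $\beta\le r\le1$. The solution then enters $\mathcal T$ in finite time, so its initial condition is exceptional. This proves (b).

\subsection{Absence of sustained rotation}

Suppose that $t\ge T+1$, that $R=R(t)\ge\rho$, and that Eq.~(\ref{unsteady}) fails for some $\nu$. Use the frame rotating at frequency $\nu$ in which $Z(t)=R$. During $[t-T,t]$ the field stays within $M(c+\varepsilon)$ of the constant $h=K_1R/2$.

We compare each community with a reference solution that has the same value at time $t-T$, the same detuning $\Omega-\nu$, the constant field $h$, and $k=2\delta$. The rotation term does not affect the modulus of their difference. By Gronwall's inequality, they differ at time $t$ by at most $M_T(c+\varepsilon)$, with $M_T$ independent of $\Omega$ and $\nu$. By Eq.~(\ref{forget}), the reference solution is within $MT^{-1/2}$ of $z_h(\Omega-\nu)$. Averaging real parts gives
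\begin{equation}\label{avg}
R\le\langle x_h(\Omega-\nu)\rangle+MT^{-1/2}+M_T(c+\varepsilon).
\end{equation}

The superlevel sets of $x_h(\Omega-\nu)$ are intervals, and $0<x_h<1$. Replacing the average by an integral against $G$ therefore costs at most $\varepsilon$. Centering each interval can only increase its $G$-measure, so
\[
\langle x_h(\Omega-\nu)\rangle\le m(h)+\varepsilon\le\frac{2h}{K_*}+\varepsilon=\frac{K_1}{K_*}R+\varepsilon .
\]
Consequently
\[
(1-K_1/K_*)\,\rho\le MT^{-1/2}+M_T(c+\varepsilon)+\varepsilon .
\]
This is false if we take $T$ large and then $c$ and $\varepsilon$ small, which proves (a).

By (a), every steady state has $R<\rho$. By (b), initial conditions arbitrarily close to it reach $R>\rho$, so it is unstable. Together, (a) and (b) show that a generic solution satisfies both $R>\rho$ and Eq.~(\ref{unsteady}) at arbitrarily large times. This completes the proof of Theorem \ref{t2}.

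For $C=\infty$ the same proof works within the invariant class $z(-\Omega)=z(\Omega)^*$, with real $d_0$. There $Z$ is real, so for generic solutions in this class $R(t)$ itself has no limit.

\section{Breathing synchrony}

We prove Theorem \ref{t3} by showing that the quantities which decide the bifurcation have explicit limits as $\mu\to0$.

\subsection{Scaling near the corner}

Define
\[
a=\frac\mu\Delta,\quad \alpha=a\sqrt{\frac\Delta k},\quad \tau=\mu t,\quad w=\frac\Omega\mu,\quad z=\alpha\zeta,\quad H=\mu\alpha B,\quad q=\frac K{2\Delta}=1+a(1+\kappa).
\]
Equation~(\ref{model}) becomes
\begin{equation}\label{scaled}
\partial_\tau\zeta=(iw-1)\zeta+B+aN,\qquad
N=-\frac12|\zeta|^2\zeta-\frac{a\Delta}kB^*\zeta^2,\qquad
B=q\int\frac{\zeta\,dw}{\pi(1+a^2w^2)} .
\end{equation}
Let $\mathcal L=(\partial_\tau+1-iw)^{-1}$. For steady and periodic solutions we have $\zeta=\mathcal LB+a\mathcal LN$. By residues,
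\[
\int\frac{dw}{\pi(1+a^2w^2)(1+\lambda-iw)}=\frac1{1+a+a\lambda},\qquad \re\lambda>-1 .
\]
The last of Eqs.~(\ref{scaled}) is therefore equivalent to
\begin{equation}\label{closed}
(\partial_\tau-\kappa)B=q(1+a+a\partial_\tau)\,\mathcal N_a[B],\qquad
\mathcal N_a[B]=\int\frac{\mathcal LN\,dw}{\pi(1+a^2w^2)} .
\end{equation}

At $a=0$ we have $\zeta=\mathcal LB$, and $\mathcal N_0$ is cubic. Insert $e^{\lambda_1\tau}$ and $e^{\lambda_2\tau}$ for its two factors $B$, and $e^{\lambda_3\tau}$ for its factor $B^*$. The residue at $iw=-1-\lambda_3$ gives $-\frac18F\,e^{(\lambda_1+\lambda_2+\lambda_3)\tau}$, where
\begin{equation}\label{F}
F(\lambda_1,\lambda_2,\lambda_3)=\frac8{(2+\lambda_1+\lambda_2+2\lambda_3)(2+\lambda_1+\lambda_3)(2+\lambda_2+\lambda_3)} .
\end{equation}
Equivalently, the limiting equation is
\begin{equation}\label{BB}
\dot B=\kappa B-\int_{\mathbb R_+^3}e^{-2(\tau_0+\tau_1+\tau_2)}B(\tau-\tau_0-\tau_1)B(\tau-\tau_0-\tau_2)B^*(\tau-2\tau_0-\tau_1-\tau_2)\,d\tau_0d\tau_1d\tau_2 .
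\end{equation}
Cubic equations with this pattern of delays, but other kernels, are known for critical layers in fluids \cite{Hickernell} and for kinetic instabilities in plasmas \cite{Berk}.

We need the limit $a\to0$ only in the following sense. Expand $\mathcal N_a$ about a constant $B_0\geq0$ in a bounded set, and evaluate its Taylor coefficients on exponentials $e^{\lambda\tau}$.

\emph{(i) For bounded imaginary exponents, each coefficient converges uniformly to that of $\mathcal N_0$.}

\emph{(ii) The linear coefficients are analytic and uniformly bounded in $\re\lambda\ge-\frac12$, and converge locally uniformly there.}

To prove this, note that the fixed point satisfies $|\zeta_0|\le2B_0/|1+iw|$, by Eq.~(\ref{xh}). Each coefficient of $(\zeta,\zeta^*)$ with exponent $\lambda$ solves a $2\times2$ linear system. Its matrix is $\operatorname{diag}(1+\lambda-iw,1+\lambda+iw)+O(a)$, and its right side is bounded, by induction on the order. The coefficient is therefore $O(g)$, where $g=\max_\pm|1+\lambda\pm iw|^{-1}$, and it lies within $O(a)$ of its value at $a=0$.

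Every term of $N$ contains at least two factors $\zeta$ or $\zeta^*$. For bounded exponents the integrands in Eq.~(\ref{closed}) are thus $O((1+w^2)^{-1})$, and dominated convergence applies. For the linear coefficients and arbitrary $\lambda$, the integrand is $O(|\zeta_0|^2+|\zeta_0|g)$. Its integral is bounded, because $\int g^2dw\le M$. This proves (i) and (ii).

\subsection{The steady state and its spectrum}

A synchronized steady state has $1/q=\Delta m(h)/h\le1-\bar\phi$, so $\bar\phi=O(a)$. For $s\le r_1^2$, Eq.~(\ref{phi}) gives $\phi(s)\ge s/[M(\mu+s)]$. Since $s(y)\ge y^2s_0$, we conclude that $s_0=O(a\mu)$. Hence $B_0=h/(\mu\alpha)$ is bounded.

For constant $B$, Eq.~(\ref{closed}) converges in $C^1$ to $\kappa B=B^3/8$, and $B=0$ is always a root. For small $a$ and $\kappa\in J$ there is thus exactly one positive root, $B_0=\sqrt{8\kappa}+o(1)$.

We regard Eq.~(\ref{scaled}) as a semilinear equation in the real Banach space $X=L^\infty(\mathbb R;\mathbb C)$. Multiplication by $iw-1$ is a Hille-Yosida operator. The closure $X_0$ of its domain consists of the functions that vanish at infinity, and the remaining terms define a polynomial map $X_0\to X$.

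For such equations the following reduction principle holds \cite{Magal,Liu}. Suppose that the linearization at an equilibrium has negative essential growth bound and no eigenvalue with positive real part. Then there is a smooth, finite-dimensional, exponentially attracting local center manifold, also when parameters are included. The Hopf theorem applies on it, and a small orbit that is stable on it is stable in $X_0$.

Our linearization is the sum of a pointwise operator, with growth bound $-1+O(a)$, and a bounded operator of rank two that acts through $B$. The latter does not increase the essential growth bound \cite{Ducrot}, which is therefore below $-\frac12$.

The symmetry $\zeta(w)\mapsto\zeta(-w)^*$ decouples real and imaginary perturbations of $B$. Let $n_a^+(\lambda)$ and $n_a^-(\lambda)$ be the corresponding linear coefficients of $\mathcal N_a$. By the Weinstein-Aronszajn formula \cite{Kato}, the eigenvalues in $\re\lambda\ge-\frac12$ are, with multiplicity, the zeros of
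\begin{equation}
D_a^\pm(\lambda)=\kappa^{-1}\big[\lambda-\kappa-q(1+a+a\lambda)\,n_a^\pm(\lambda)\big].
\end{equation}
By (ii), these zeros stay in a fixed bounded set, and $D_a^\pm$ converges to
\begin{equation}\label{D}
D^\pm(\lambda)=\frac\lambda\kappa-1+\frac8{(2+\lambda)^2}\pm\frac4{(1+\lambda)(2+\lambda)^2}.
\end{equation}
By (i) and the smooth dependence of $B_0$ on $\kappa$, the $\kappa$-derivatives also converge on bounded parts of the imaginary axis. Multiplying $D^-$ and $D^+$ by $\kappa(1+\lambda)(2+\lambda)^2$ gives $\lambda Q$ and $\lambda Q+8\kappa$, respectively, where
\[
Q=\lambda^3+(5-\kappa)\lambda^2+(8-5\kappa)\lambda+4 .
\]

For $0<\kappa\le1$ all roots of $Q$ have negative real part, since $(5-\kappa)(8-5\kappa)>4$. The only nondecaying mode associated with $D_a^-$ is then the simple zero eigenvalue due to phase shifts.

To remove this eigenvalue, write $\zeta=e^{i\vartheta}\tilde\zeta$ with $\dot\vartheta=\im B[\tilde\zeta]$. This adds the term $-i\tilde\zeta\,\im B[\tilde\zeta]$ to the equation. It multiplies the characteristic determinant by $1+B_0/\lambda$, so it moves the zero eigenvalue to $-B_0$ and leaves the others unchanged. The added term vanishes on symmetric states. If $\tilde\zeta$ converges exponentially to a symmetric orbit, then $\vartheta$ converges to a constant.

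The quartic $\lambda Q+8\kappa$ has Hurwitz determinant
\[
4(5-\kappa)(8-5\kappa)-16-8\kappa(5-\kappa)^2=-4f(\kappa).
\]
For $\kappa>0$ it has a root $i\omega$ exactly when $\kappa<5$, $f(\kappa)=0$ and $\omega^2=4/(5-\kappa)$. Since $f(0)<0<f(1)$ and $f(5)>0>f(6)$, this occurs only at $\kappa_H$. For $0<\kappa<\kappa_H$ the Routh-Hurwitz criterion shows that all roots have negative real part. At $\kappa_H$ the quartic factors as
\[
(\lambda^2+\omega_H^2)\big[\lambda^2+(5-\kappa_H)\lambda+8\kappa_H/\omega_H^2\big],
\]
so the critical pair is simple and the other two roots are stable.

Write $D=D^+$ and $D'=\partial_\lambda D(i\omega_H)$. The table below gives $\im D'>0$, so
\[
\frac{d\re\lambda}{d\kappa}=\frac{\omega_H\im D'}{\kappa_H^2|D'|^2}>0 .
\]
The pair crosses transversally and remains in the right half-plane for all $\kappa>\kappa_H$. Rouch\'e's theorem and the implicit function theorem transfer these facts to small $a>0$. This gives $\kappa_H(\mu)$ and the stated stability of the steady state.

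\subsection{Direction of the bifurcation}

The Hopf theorem now gives a branch of periodic solutions. It lies in the invariant symmetric subspace, which contains the critical eigenspace, so $B$ is real. With amplitude $\xi$, we write
\[
\frac B{B_0}=1+\xi(e^{i\omega\tau}+\text{c.c.})+\xi^2\big[u_0+(u_2e^{2i\omega\tau}+\text{c.c.})\big]+O(\xi^3),
\qquad \kappa=\kappa_H(\mu)+\kappa_2\xi^2+o(\xi^2).
\]
The orbits are stable if $\kappa_2>0$. Substitution in Eq.~(\ref{closed}) expresses $\kappa_2$ through finitely many Taylor coefficients of $\mathcal N_a$. By (i), it suffices to compute $\kappa_2$ at $a=0$, provided that the denominators below do not vanish.

Let $S_{j_1j_2j_3}$ be the sum of $F$ over the three cyclic permutations of the arguments $(ij_1\omega_H,ij_2\omega_H,ij_3\omega_H)$, and put $l=i\omega_H$. At order $\xi^2$ we find, using $D(0)=2$,
\[
u_0=-S_{1,-1,0},\qquad u_2=-\frac{S_{1,1,0}}{D(2l)} .
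\]
At order $\xi^3$ the first harmonic gives
\[
iD'\omega_2-\frac{i\omega_H}{\kappa_H^2}\kappa_2+\Gamma=0,\qquad
\Gamma=2S_{1,0,0}\,u_0+2S_{2,-1,0}\,u_2+S_{1,1,-1},
\]
where $\omega_2$ is the real coefficient of $\xi^2$ in $\omega$. Eliminating $\omega_2$, we obtain
\begin{equation}
\kappa_2=\frac{\kappa_H^2\re(\Gamma D'^*)}{\omega_H\im D'} .
\end{equation}
The required values follow from Eqs.~(\ref{F}) and (\ref{D}) with $\kappa_H=0.50843$ and $\omega_H=0.94369$:
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|}
\hline
Quantity & Expression & Value\\
\hline
$S_{1,0,0}$ & $1-l/\kappa_H$ & $1-1.856i$\\
$S_{1,-1,0}$ & $\frac4{4+\omega_H^2}+\re\frac8{(2+l)^2}$ & $1.858$\\
$S_{1,1,0}$ & $\frac4{(1+l)(2+l)^2}+\frac8{(1+l)(2+l)(2+3l)}$ & $-0.457-1.227i$\\
$S_{2,-1,0}$ & $\frac{4(2+l)}{(1+l)(4+\omega_H^2)}+\frac4{(1+l)(2+l)(2+3l)}$ & $1.042-0.725i$\\
$S_{1,1,-1}$ & $1+\frac2{(1+l)^2}$ & $1.061-1.056i$\\
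$D(2l)$ & $\frac{2l}{\kappa_H}-1+\frac{3+4l}{(1+2l)(1+l)^2}$ & $-1.151+2.528i$\\
$D'$ & $\frac{-8+l(16-10\kappa_H-4\omega_H^2)}{\kappa_H(1+l)(2+l)^2}$ & $2.183+2.198i$\\
\hline
\end{tabular}
\end{center}
Hence $u_2=0.334-0.333i$ and $\Gamma=-2.44+4.66i$. This gives $\re(\Gamma D'^*)\approx4.9$ and $\kappa_2\approx0.61$, whose sign is far outside the rounding error. The bifurcation is therefore supercritical for all small $\mu$, and Theorem \ref{t3} is proved.

\section{Heterogeneities}

Theorem \ref{t2} does not require identical communities. Let community $\sigma$ contain a fraction $\eta_\sigma$ of the oscillators and have half-width $\delta_\sigma$. Let it receive coupling $K_\sigma$ from the other communities and have internal coupling $K_\sigma+k_\sigma/\eta_\sigma$. Then Eq.~(\ref{model}) holds with $\delta,k,K$ replaced by $\delta_\sigma,k_\sigma,K_\sigma$, and with $\langle\cdot\rangle$ weighted by $\eta_\sigma$.

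The theorem remains valid if $|\delta_\sigma-\delta|$, $|k_\sigma-2\delta|$ and $|K_\sigma-K_1|$ are all at most $\varepsilon$, and the weighted frequency distribution satisfies the hypothesis on intervals. Indeed, the actual parameters enter the proof only through the radius $r_1$ and the estimates (\ref{diff}), (\ref{small}) and (\ref{avg}). Each of these uses only a uniform bound on the distance from the reference values $(\delta,2\delta,K_1)$.

\section{Discussion}

We have shown that community structure can prevent global synchrony from settling, even with attractive coupling, unimodal frequencies, and no delay or phase lag. Near the onset of local synchrony, a weak global field grows at a rate set by the linear response of the communities. A field that persists drives the resonant communities into their nonlinear regime, where the response is too weak to sustain it. In the unsteady phase this excludes any autonomous one-dimensional equation for $R$ of the kind proposed in Ref.~\cite{SR}. Near the corner, Eq.~(\ref{BB}) takes its place, and steady synchrony gives way to breathing along the curve
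\[
K=2\Delta+(1.5084\ldots+o(1))(2\delta-k),\qquad k\uparrow2\delta .
\]

Several questions remain. We have identified an attractor only near this Hopf curve. Elsewhere Theorem \ref{t2} proves that the motion is unsteady, but does not decide whether it is periodic, intermittent or chaotic. We have not found the full boundary of the unsteady phase, and our width $\varepsilon$ is not explicit. Finally, our results are for infinitely large communities on the Ott-Antonsen manifold. Fluctuations within finite communities are strongest near $k=2\delta$, and their effect on this phase deserves separate study.

\end{document}
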